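\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\hat}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\scriptE}{\mathcal{E}}
\newcommand{\scriptR}{\mathcal{R}}
\newcommand{\scriptS}{\mathcal{S}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}
\title[A short proof of extremizability for the paraboloid]{A short proof of extremizability for Fourier restriction to the paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stovall proved that the scale-invariant Fourier restriction inequalities for the paraboloid in $\R^{1+d}$ possess extremizers throughout the interior of their range of validity, and that normalized extremizing sequences are precompact modulo symmetries. We give a short proof of the full theorem that uses neither bilinear restriction theory nor a profile decomposition. Apart from the assumed inequality, its analytic inputs are Plancherel's theorem, the formula for the Schr\"odinger kernel, and classical interpolation.
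\end{abstract}

\maketitle

\section{Introduction}

Proofs that a Fourier restriction inequality is attained tend to call on estimates much deeper than the inequality itself. For the paraboloid, the existence of extremizers for general Lebesgue exponents is a theorem of Stovall \cite{Stovall}, whose proof rests on Tao's bilinear restriction theorem and on the $L^2$ profile decomposition for the Schr\"odinger equation. In this article we show that both can be dispensed with, and that the argument becomes considerably shorter as a result.

We first fix notation and recall which inequalities are available. For $z=(t,x)\in\R^{1+d}$ and $\xi\in\R^d$, let $e_z(\xi):=e^{i(t|\xi|^2+x\cdot\xi)}$. The extension operator and its adjoint, the restriction operator, are
$$
\scriptE f(z):=\int_{\R^d}e_z(\xi)f(\xi)\,d\xi \qtq{and} \scriptR g(\xi):=\hat g(|\xi|^2,\xi)=\int_{\R^{1+d}}\overline{e_z(\xi)}\,g(z)\,dz.
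$$
Stein's restriction conjecture predicts that
\begin{equation}\label{E:extn}
\|\scriptE f\|_q\leq A_p\|f\|_p, \qquad q=\tfrac{d+2}{d}p',
\end{equation}
holds with a finite constant whenever $q>p$. We always let $A_p$ denote the best constant. The case $p=1$ is trivial, the case $p=2$ is the Stein--Tomas--Strichartz inequality \cite{Strichartz,Tomas}, and the bilinear method \cite{Tao,TVV} reaches some $p>2$ in every dimension. Later progress is discussed in \cite{Stovall}; for $d=2$, the range $q>3$ has recently been announced for compact pieces of the surface \cite{OpenAI}. We treat \eqref{E:extn} as a hypothesis and use nothing about how it is proved.

Let $\tilde\scriptS_p$ be the group of isometries of $L^p(\R^d)$ generated by the dilations $f\mapsto\mu^{d/p}f(\mu\,\cdot)$, the frequency translations $f\mapsto f(\cdot-\xi_0)$, and the modulations $f\mapsto e_zf$. Each $S\in\tilde\scriptS_p$ is a \textit{symmetry}, in that $\scriptE S=T\scriptE$ for an invertible isometry $T$ of $L^q(\R^{1+d})$. For instance, $\scriptE(e_zf)=\scriptE f(z+\cdot)$. An \textit{extremizer} is a nonzero $f$ for which \eqref{E:extn} is an equality, and $(f_n)$ is a \textit{normalized extremizing sequence} if $\|f_n\|_p=1$ and $\|\scriptE f_n\|_q\to A_p$. The same terms apply to $\scriptR:L^{q'}\to L^{p'}$.

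\begin{theorem}[Stovall \cite{Stovall}]\label{T:main}
Suppose that $\scriptE$ is bounded from $L^{p_0}$ to $L^{q_0}$, where $1<p_0<q_0=\frac{d+2}{d}p_0'$. Let $1<p<p_0$ and $q=\frac{d+2}{d}p'$, and let $(f_n)$ be a normalized extremizing sequence for \eqref{E:extn}. Then there are symmetries $S_n\in\tilde\scriptS_p$ such that a subsequence of $(S_nf_n)$ converges in $L^p$ to an extremizer.
\end{theorem}

The dual statement, also from \cite{Stovall}, is deduced in Section~\ref{S:corollary}.

\begin{corollary}\label{C:cor}
For $p$ and $q$ as in Theorem~\ref{T:main}, every normalized extremizing sequence for $\scriptR:L^{q'}\to L^{p'}$ has a subsequence that converges in $L^{q'}$, after symmetries are applied, to an extremizer.
\end{corollary}

When $p=2$, existence is due to Kunze \cite{Kunze} for $d=1$ and to Shao \cite{Shao} in general, and Foschi \cite{Foschi} identified the extremizers as Gaussians for $d=1,2$. Christ and Quilodr\'an \cite{CQ} showed that Gaussians are not extremal when $p\neq1,2$.

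The proof in \cite{Stovall} has three stages. In the first, Tao's theorem \cite{Tao} and the Whitney decomposition of \cite{TVV} yield a refined form of \eqref{E:extn}, modeled on \cite{BV}, which is iterated to split $f$ into pieces adapted to cubes. In the second, a Br\'ezis--Lieb argument shows that a near-extremizer lives near a single cube. In the third, the $L^2$ profile decomposition \cite{BV,CK,MV} is applied to truncations of the sequence and converted into an $L^p$ decomposition. This plan has since been adapted to the sphere \cite{FS}, the cone \cite{NOST}, fractional surfaces \cite{DLY}, and the hyperbolic paraboloid \cite{BOS}, among other manifolds.

Our proof has two steps, neither of them iterative. The first (Proposition~\ref{P:freq}) finds one ball that carries some of the mass of $f$. Interpolation and rescaling reduce matters to a bounded function, supported on a set $F$ of bounded measure, whose extension is large on a set of measure about one. Expanding an $L^4$ norm over a unit time interval then shows that many triples $\xi,\eta,\zeta\in F$ satisfy $|(\eta-\xi)\cdot(\zeta-\xi)|\leq1$. This condition confines $\zeta$ to a slab of width $2/|\xi-\eta|$. Thin slabs contribute little, by the dispersive estimate in $d-1$ variables, so many pairs $\xi,\eta$ must be close together. We have not found this substitute for the bilinear theory in the literature.

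The second step (Proposition~\ref{P:profile}) does the work of the two remaining stages at once. We take the first variation of \eqref{E:extn} at $f_n$ in the direction of a bounded, compactly supported part of $f_n$. The extension of that part is Lipschitz and lies in $L^{q_0}$, so it is negligible outside a bounded number of balls. On those balls we can pass to weak limits, and a Hausdorff--Young inequality forces one of the limits to have nearly full norm. There are no remainder terms to control.

\subsection*{Terminology}
The hypotheses of Theorem~\ref{T:main} are in force throughout. Interpolation with the bound $\|\scriptE f\|_\infty\leq\|f\|_1$ gives $A_p<\infty$. We set $s:=\max\{p,p'\}$, and note that $q>q_0$ and $q>s$. Constants implicit in $\lesssim$ may depend on $d,p,p_0$, and on any parameters shown as subscripts. A \textit{slab of width $\delta$} is the region between two parallel hyperplanes in $\R^d$ at distance $\delta$. We use two truncations,
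$$
f^R:=f\chi_{\{|\xi|\leq R,\ |f|\leq R\}} \qtq{and} f_{(M)}:=f\chi_{\{M^{-1}\leq|f|\leq M\}}.
$$
If $\|f\|_p\leq1$, then $f_{(M)}$ vanishes outside a set of measure at most $M^p$. Moreover, estimating the part where $|f|>M$ in $L^1$ and the part where $|f|<M^{-1}$ in $L^{p_0}$ gives
\begin{equation}\label{E:trunc}
\int_G|\scriptE(f-f_{(M)})|\leq M^{1-p}+A_{p_0}M^{\frac p{p_0}-1}=:\omega(M) \qtq{whenever} |G|\leq1.
\end{equation}
Observe that $\omega(M)\to0$ as $M\to\infty$.

\subsection*{Acknowledgements}
Several ideas below are borrowed. The truncation $f^R$, the inequality in Lemma~\ref{L:HY}, and its use in combination with $q>s$ come from \cite[Sections 4 and 5]{Stovall}; our proof of that lemma is a scalar version of the interpolation argument given there. Lorentz space interpolation is used to isolate a single level in \cite{BOS}. The time-localized $L^4$ identity is familiar from the periodic Schr\"odinger equation (see Herr--Kwak \cite{HK}), as is the gain from thin slabs (see Herr--Tataru--Tzvetkov \cite{HTT}). Lemma~\ref{L:TT*} is an instance of the usual $TT^*$ method. Lemma~\ref{L:local} is a form of local smoothing \cite{CS,Sjolin,Vega}, whose use for compactness follows Killip--Vi\c{s}an \cite{KV} and \cite{Stovall}. All of these lemmas are proved here.

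\section{Frequency concentration}

The goal of this section is to show that a function with a large extension can be moved so that a fixed share of its mass lies at bounded frequencies and bounded heights.

\begin{proposition}\label{P:freq}
There is a constant $R_0$ with the following property. If $\|f\|_p=1$ and $\|\scriptE f\|_q\geq\frac12A_p$, then $\|(Sf)^{R_0}\|_p\gtrsim1$ for some $S\in\tilde\scriptS_p$.
\end{proposition}

Its geometric content is contained in the next lemma, which involves no Lebesgue exponents.

\begin{lemma}\label{L:ball}
Let $K\geq1$, and suppose that
$$
|F|\leq K, \qquad |f|\leq K\chi_F, \qquad |\{|\scriptE f|>K^{-1}\}|\geq K^{-1}.
$$
Then $|F\cap B|\gtrsim_K1$ for some ball $B\subseteq\R^d$ of radius $\lesssim_K1$.
\end{lemma}

We first explain how the proposition follows.

\begin{proof}[Proof of Proposition~\ref{P:freq}]
We use Hunt's form of the Marcinkiewicz theorem (\cite{Hunt}, \cite[Theorem 1.4.19]{Grafakos}): a linear operator that is bounded from $L^{a_i}$ to $L^{b_i}$ for $i=0,1$, with $a_0\neq a_1$ and $b_0\neq b_1$, is bounded from $L^{a,r}$ to $L^{b,r}$ for all $1\leq r\leq\infty$ and all $(\frac1a,\frac1b)$ on the open segment joining the points $(\frac1{a_i},\frac1{b_i})$. Thus $\scriptE$ maps $L^p=L^{p,p}$ to $L^{q,p}$. In terms of $D(\lambda):=\lambda^q|\{|\scriptE f|>\lambda\}|$, this says that $\int_0^\infty D(\lambda)^{p/q}\,\frac{d\lambda}\lambda\lesssim1$. Hence
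$$
1\lesssim\|\scriptE f\|_q^q=q\int_0^\infty D(\lambda)\,\frac{d\lambda}\lambda\lesssim\sup_{\lambda>0}D(\lambda)^{1-\frac pq}.
$$
Dilating $f$ by $\mu$ replaces $D(\lambda)$ with $D(\mu^{d/p'}\lambda)$, so we may assume that $D(1)\gtrsim1$. In other words, $|\scriptE f|>1$ on a set $G$ with $1\lesssim|G|\leq1$.

Choose $1\leq M\lesssim1$ with $\omega(M)\leq\frac14|G|$. By \eqref{E:trunc} and Chebyshev's inequality, $|\scriptE f_{(M)}|>\frac12$ on at least half of $G$. Lemma~\ref{L:ball} therefore applies to $f_{(M)}$, with $F=\{M^{-1}\leq|f|\leq M\}$ and $K\lesssim1$. After a frequency translation, the resulting ball $B$ is centered at the origin. If $R_0$ exceeds both $M$ and the radius of $B$, then $\|f^{R_0}\|_p^p\geq M^{-p}|F\cap B|\gtrsim1$.
\end{proof}

The proof of Lemma~\ref{L:ball} uses two $L^2$ estimates for $\scriptR$, which we establish at the end of the section.

\begin{lemma}\label{L:TT*}
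Let $H\subseteq\R^{1+d}$ be bounded, with $|H|\leq1$, and let $|g|\leq\chi_H$. Then
\begin{equation}\label{E:time}
\|\scriptR g\|_2^2\lesssim\eps+\eps^{\frac d2}+\eps^{-1-\frac d2}\sup_I|H\cap(I\times\R^d)|, \qquad 0<\eps<1,
\end{equation}
where $I$ ranges over intervals of length one. Furthermore, for every slab $V$ of width $\delta$,
\begin{equation}\label{E:slab}
\|\scriptR g\|_{L^2(V)}\lesssim\delta^{\frac1{d+1}}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:ball}]
All constants in this proof may depend on $K$. Fix a bounded set $G\subseteq\{|\scriptE f|>K^{-1}\}$ of measure $(2K)^{-1}$. For $H\subseteq G$, put $g_H:=\chi_H\scriptE f/|\scriptE f|$. Then
\begin{equation}\label{E:lower}
|H|\lesssim\int_H|\scriptE f|=\langle f,\scriptR g_H\rangle\lesssim\|\scriptR g_H\|_{L^2(F)}.
\end{equation}
We take $H=G$ here and compare with \eqref{E:time} for a sufficiently small $\eps\gtrsim1$. This produces a unit interval $I$ such that $H:=G\cap(I\times\R^d)$ has measure $\gtrsim1$. We keep this $H$ from now on, and set
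$$
h:=\chi_F\,\scriptR g_H.
$$
Since $\|g_H\|_1\leq1$, we have $|h|\leq\chi_F$. By \eqref{E:lower} and H\"older's inequality,
\begin{equation}\label{E:L4 lower}
1\lesssim\|h\|_2^2=\langle\scriptE h,g_H\rangle\leq\|\scriptE h\|_{L^4(I\times\R^d)}.
\end{equation}

Next we bound this $L^4$ norm from above. Let $w(t):=\bigl(\frac{\sin(t-t_0)}{t-t_0}\bigr)^2$, where $t_0$ is the center of $I$. Then $w\gtrsim1$ on $I$, while $|\hat w|\lesssim\chi_{[-2,2]}$. By Plancherel's theorem in $x$ and the identity
$$
|\xi|^2+|\eta+\zeta-\xi|^2-|\eta|^2-|\zeta|^2=2(\eta-\xi)\cdot(\zeta-\xi),
$$
we have
$$
\int|\scriptE h(t,x)|^4\,dx=(2\pi)^d\iiint h(\xi)h(\eta+\zeta-\xi)\overline{h(\eta)h(\zeta)}\,e^{2it(\eta-\xi)\cdot(\zeta-\xi)}\,d\zeta\,d\eta\,d\xi.
$$
Integrating against $w(t)\,dt$ and using \eqref{E:L4 lower} and $|h|\leq\chi_F$, we obtain
$$
1\lesssim\iint_{F\times F}\int_{V_{\xi,\eta}}|h(\zeta)|\,d\zeta\,d\eta\,d\xi, \qquad V_{\xi,\eta}:=\{\zeta:|(\eta-\xi)\cdot(\zeta-\xi)|\leq1\}.
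$$
The innermost integral is at most $|F|$. Since $V_{\xi,\eta}$ is a slab of width $2/|\xi-\eta|$, Cauchy--Schwarz and \eqref{E:slab} also bound it by
$$
|F|^{\frac12}\|\scriptR g_H\|_{L^2(V_{\xi,\eta})}\lesssim|\xi-\eta|^{-\frac1{d+1}}.
$$
Splitting according to whether $|\xi-\eta|<\rho$, we find that for every $\rho>0$,
$$
1\lesssim\sup_\xi|F\cap B(\xi,\rho)|+\rho^{-\frac1{d+1}}.
$$
A sufficiently large $\rho\lesssim1$ gives the required ball.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:TT*}]
Let $V$ be either $\R^d$ or a slab of width $\delta$. For $t\neq0$, the multiplier $\chi_V(\xi)e^{-it|\xi|^2}$ has a convolution kernel bounded by $C\kappa(t)$, where
$$
\kappa(t):=|t|^{-\frac d2} \ \text{ if $V=\R^d$}, \qquad \kappa(t):=\delta|t|^{-\frac{d-1}2} \ \text{ if $V$ is a slab}.
$$
Indeed, in the first case the kernel is a tensor product of $d$ one-dimensional Schr\"odinger kernels, each of modulus $C|t|^{-1/2}$. In the second, we rotate so that $V$ is the product of an interval with $\R^{d-1}$. One factor is then replaced by the inverse Fourier transform of a function whose $L^1$ norm is $\delta$.

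Write $g_t:=g(t,\cdot)$ and $H_t:=\{x:(t,x)\in H\}$. Since $\scriptR g(\xi)=\int e^{-it|\xi|^2}\hat{g_t}(\xi)\,dt$,
$$
\|\scriptR g\|_{L^2(V)}^2=\iint\Bigl(\int_Ve^{-i(t-t')|\xi|^2}\,\hat{g_t}(\xi)\,\overline{\hat{g_{t'}}(\xi)}\,d\xi\Bigr)\,dt\,dt'.
$$
The expression in parentheses is $O(|H_t|+|H_{t'}|)$ by Plancherel's theorem, and it is $O(\kappa(t-t')|H_t||H_{t'}|)$ by the kernel bound. As $\int|H_t|\,dt\leq1$, it follows that for every $\eps>0$,
$$
\|\scriptR g\|_{L^2(V)}^2\lesssim\eps+\iint_{|t-t'|>\eps}\kappa(t-t')|H_t||H_{t'}|\,dt\,dt'.
$$
For a slab, the right side is at most $\eps+\delta\eps^{-(d-1)/2}$, and $\eps=\delta^{2/(d+1)}$ gives \eqref{E:slab}. For $V=\R^d$, the region $|t-t'|>\eps^{-1}$ contributes at most $\eps^{d/2}$. In the remaining region, $\kappa\leq\eps^{-d/2}$, and for each $t$ the variable $t'$ lies in $O(\eps^{-1})$ unit intervals. This gives \eqref{E:time}.
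\end{proof}

\section{Space-time profiles}

By a \textit{profile} of a bounded sequence $(f_n)$ in $L^p$, we mean a weak limit of a subsequence of $(e_{z_n}f_n)$, for some choice of points $z_n\in\R^{1+d}$. We now show that, for an extremizing sequence, the small amount of mass found in the previous section already forces the existence of very large profiles.

\begin{proposition}\label{P:profile}
Let $(f_n)$ be a normalized extremizing sequence that satisfies $\liminf_n\|f_n^{R_0}\|_p>0$ for some $R_0$. Then the supremum of the $L^p$ norms of its profiles equals $1$.
\end{proposition}

Two lemmas are needed. The first converts weak convergence of the data into local convergence of the extensions.

\begin{lemma}\label{L:local}
If $f_n\rightharpoonup f$ in $L^p$, then $\scriptE f_n\to\scriptE f$ in $L^r_{\rm loc}$ for every $1\leq r<q$.
\end{lemma}

\begin{proof}
We may assume that $f=0$ and $\|f_n\|_p\leq1$. Since $(\scriptE f_n)$ is bounded in $L^q$, it is enough to show that $\int_Q|\scriptE f_n|\to0$ for each unit cube $Q$.

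Suppose that $h\in L^1\cap L^2$ vanishes outside $\{\xi_1>R/\sqrt d\}$. We change variables from $\xi_1$ to $|\xi|^2$ and apply Plancherel's theorem in $(t,x_2,\dots,x_d)$. For each $x_1$, this yields
$$
\int|\scriptE h|^2\,dt\,dx_2\cdots dx_d=(2\pi)^d\int\frac{|h(\xi)|^2}{2\xi_1}\,d\xi\lesssim R^{-1}\|h\|_2^2.
$$
The $2d$ half-spaces $\{\pm\xi_i>R/\sqrt d\}$ cover $\{|\xi|>R\}$, so $\int_Q|\scriptE h|\lesssim R^{-1/2}\|h\|_2$ for all $h\in L^1\cap L^2$ vanishing on $\{|\xi|\leq R\}$. Applying this to $h=(f_n\chi_{\{|\xi|>R\}})_{(M)}$ and using \eqref{E:trunc}, we get
$$
\int_Q|\scriptE f_n|\lesssim\int_Q|\scriptE(f_n\chi_{\{|\xi|\leq R\}})|+R^{-\frac12}M^{1+\frac p2}+\omega(M).
$$
By weak convergence, the integrand on the right tends to zero pointwise and boundedly. We let $n$, $R$, and $M$ tend to infinity, in that order.
\end{proof}

The second lemma is a Hausdorff--Young inequality for profiles that drift apart.

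\begin{lemma}\label{L:HY}
Suppose that $e_{z_n^j}f_n\rightharpoonup\phi^j$ in $L^p$ for $1\leq j\leq J$, and that $|z_n^j-z_n^k|\to\infty$ whenever $j\neq k$. Then
$$
\Bigl(\sum_{j=1}^J\|\phi^j\|_p^s\Bigr)^{\frac1s}\leq\liminf_{n\to\infty}\|f_n\|_p.
$$
\end{lemma}

\begin{proof}
Fix a cube $Q\subseteq\R^d$, equipped with normalized Lebesgue measure, and let
$$
P_nf:=\Bigl(\frac1{|Q|}\int_Qe_{z_n^j}f\Bigr)_{j=1}^J.
$$
The function $\scriptE\chi_Q$ is Lipschitz and belongs to $L^q$, so it vanishes at infinity. Hence the matrix $P_nP_n^*=\bigl(|Q|^{-1}\scriptE\chi_Q(z_n^j-z_n^k)\bigr)_{j,k}$ tends to the identity, and $\|P_n\|_{L^2(Q)\to\ell^2}\to1$. Clearly $\|P_n\|_{L^1(Q)\to\ell^\infty}\leq1$. Therefore $\|P_n\|_{L^p(Q)\to\ell^s}\leq1+o(1)$, by the Riesz--Thorin theorem if $p<2$ and by H\"older's inequality if $p\geq2$.

Now $P_nf_n$ converges to the average $\Phi_Q$ of $\Phi:=(\phi^j)_{j=1}^J$ over $Q$, so
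$$
|Q|\,\|\Phi_Q\|_{\ell^s}^p\leq\liminf_{n\to\infty}\int_Q|f_n|^p\,d\xi.
$$
We sum over the cubes of a dyadic grid and then let the mesh tend to zero. Fatou's lemma and the Lebesgue differentiation theorem give
$$
\int\|\Phi(\xi)\|_{\ell^s}^p\,d\xi\leq\liminf_{n\to\infty}\|f_n\|_p^p.
$$
Since $s\geq p$, the left side is at least $(\sum_j\|\phi^j\|_p^s)^{p/s}$, by Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:profile}]
Let $m$ be the supremum in question; evidently $m\leq1$. We pass to a subsequence along which
$$
\alpha_R:=\lim_{n\to\infty}\|f_n^R\|_p^p
$$
exists for every $R\in\N$, and set $\alpha:=\sup_R\alpha_R$. By hypothesis, $0<\alpha\leq1$. Fix $R\in\N$, and write $u_n:=\scriptE f_n$ and $v_n:=\scriptE f_n^R$. We will prove that
\begin{equation}\label{E:two sides}
A_p^q\,\alpha_R\leq\liminf_{n\to\infty}\int|u_n|^{q-1}|v_n|\leq A_p^q\,m^{q-s}\alpha.
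\end{equation}
Letting $R\to\infty$ then gives $m^{q-s}\geq1$, and so $m=1$, because $q>s$.

The lower bound is the first variation. For $0<\sigma<1$, convexity and \eqref{E:extn} give
\begin{align*}
\|u_n\|_q^q-q\sigma\int|u_n|^{q-1}|v_n|&\leq\|u_n-\sigma v_n\|_q^q\leq A_p^q\|f_n-\sigma f_n^R\|_p^q\\
&=A_p^q\bigl(1-[1-(1-\sigma)^p]\,\|f_n^R\|_p^p\bigr)^{\frac qp}.
\end{align*}
As $n\to\infty$, we have $\|u_n\|_q^q\to A_p^q$, while the right side tends to $A_p^q(1-q\sigma\alpha_R+O(\sigma^2))$. Rearranging, dividing by $q\sigma$, and letting $\sigma\to0$, we obtain the first inequality in \eqref{E:two sides}.

For the upper bound, fix $\eps>0$. Since $|f_n^R|\leq R\chi_{\{|\xi|\leq R\}}$,
$$
\|v_n\|_\infty+\|\nabla v_n\|_\infty+\|v_n\|_{q_0}\lesssim_R1.
$$
Each point of $\{|v_n|>\eps\}$ is thus the center of a ball of radius $\gtrsim_{R,\eps}1$ on which $|v_n|>\eps/2$. By the $L^{q_0}$ bound, a $1$-separated subset of $\{|v_n|>\eps\}$ has $O_{R,\eps}(1)$ elements. Consequently this set can be covered by $N$ unit balls, with $N$ independent of $n$. We pass to a subsequence along which the distance between any two of the $N$ centers either stays bounded or tends to infinity. Keeping one center from each group at bounded distance, and enlarging the radius, we obtain $\rho<\infty$ and points $z_n^1,\dots,z_n^J$ such that
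$$
\{|v_n|>\eps\}\subseteq U_n:=\bigcup_{j=1}^JB(z_n^j,\rho), \qquad |z_n^j-z_n^k|\to\infty \ \text{ for } j\neq k.
$$
Outside $U_n$, H\"older's inequality gives
\begin{equation}\label{E:outside}
\int_{U_n^c}|u_n|^{q-1}|v_n|\leq A_p^{q-1}\bigl(\eps^{q-q_0}\|v_n\|_{q_0}^{q_0}\bigr)^{\frac1q}\lesssim_R\eps^{1-\frac{q_0}q}.
\end{equation}

Along a further subsequence, $e_{z_n^j}f_n\rightharpoonup\phi^j$ and $e_{z_n^j}f_n^R\rightharpoonup\psi^j$ in $L^p$ for each $j$. We have $\|\phi^j\|_p\leq m$, and we claim that
\begin{equation}\label{E:sums}
\sum_j\|\psi^j\|_p^s\leq\alpha^{\frac sp}\leq\alpha \qtq{and} \sum_j\|\phi^j\|_p^s\leq\alpha^{\frac sp}\leq\alpha.
\end{equation}
The first estimate is Lemma~\ref{L:HY} applied to $(f_n^R)$. For the second, choose $R_n\to\infty$ so slowly that $\limsup_n\|f_n^{R_n}\|_p^p\leq\alpha$. The difference $f_n-f_n^{R_n}$ is bounded in $L^p$, and its $L^1$ norm on $\{|\xi|\leq R_n\}$ is at most $R_n^{1-p}$. Hence $e_{z_n^j}f_n^{R_n}\rightharpoonup\phi^j$ as well, and we may apply Lemma~\ref{L:HY} to $(f_n^{R_n})$.

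By Lemma~\ref{L:local}, $|u_n(z_n^j+\cdot)|^{q-1}\to|\scriptE\phi^j|^{q-1}$ in $L^1_{\rm loc}$. Since the $f_n^R$ are supported in a fixed ball, $v_n(z_n^j+\cdot)\to\scriptE\psi^j$ pointwise and boundedly. Therefore
\begin{align*}
\limsup_{n\to\infty}\int_{U_n}|u_n|^{q-1}|v_n|&\leq\sum_j\int_{B(0,\rho)}|\scriptE\phi^j|^{q-1}|\scriptE\psi^j|\leq A_p^q\sum_j\|\phi^j\|_p^{q-1}\|\psi^j\|_p\\
&\leq A_p^q\,m^{q-s}\sum_j\|\phi^j\|_p^{s-1}\|\psi^j\|_p\leq A_p^q\,m^{q-s}\alpha,
\end{align*}
where the last step uses H\"older's inequality and \eqref{E:sums}. Passing to subsequences can only increase the limit inferior in \eqref{E:two sides}. Adding \eqref{E:outside} and letting $\eps\to0$ thus proves the second inequality there.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

Let $(f_n)$ be a normalized extremizing sequence. By Proposition~\ref{P:freq}, we may apply symmetries to arrange that $\liminf_n\|f_n^{R_0}\|_p>0$. This property survives modulation and passage to subsequences. By Proposition~\ref{P:profile}, we may use those two operations to arrange also that
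$$
f_n\rightharpoonup f \qtq{with} \|f\|_p^s>\tfrac12.
$$

No profile of this new sequence has larger norm than $f$. Indeed, suppose that $e_{z_n}f_n\rightharpoonup\phi$ along a subsequence. We may assume that either $z_n\to z$ or $|z_n|\to\infty$. In the first case $\phi=e_zf$, so $\|\phi\|_p=\|f\|_p$. In the second, Lemma~\ref{L:HY}, applied with the points $0$ and $z_n$, gives $\|\phi\|_p^s\leq1-\|f\|_p^s<\|f\|_p^s$.

Proposition~\ref{P:profile}, applied to the new sequence, now shows that $\|f\|_p=1$. In $L^p$ with $1<p<\infty$, a weakly convergent sequence whose norms tend to the norm of its limit converges strongly \cite[Theorem 2.11]{LiebLoss}. Thus $f_n\to f$ in $L^p$, and $\|\scriptE f\|_q=\lim_n\|\scriptE f_n\|_q=A_p$. \qed

\section{Proof of the corollary}\label{S:corollary}

Suppose that $\|g_n\|_{q'}=1$ and $\|\scriptR g_n\|_{p'}\to A_p$. Choose $f_n$ with $\|f_n\|_p=1$ and $\langle\scriptE f_n,g_n\rangle=\|\scriptR g_n\|_{p'}$. Then $(f_n)$ is extremizing for $\scriptE$, so $S_nf_n\to f$ in $L^p$ along a subsequence, for suitable $S_n\in\tilde\scriptS_p$. Write $\scriptE S_n=T_n\scriptE$. The maps $(T_n^*)^{-1}$ are the corresponding symmetries of $\scriptR$, and the unit vectors $\tilde g_n:=(T_n^*)^{-1}g_n$ satisfy $\langle\scriptE S_nf_n,\tilde g_n\rangle\to A_p$. Along a further subsequence, $\tilde g_n\rightharpoonup g$ in $L^{q'}$, and then
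$$
A_p=\langle\scriptE f,g\rangle\leq\|\scriptR g\|_{p'}\leq A_p\|g\|_{q'}\leq A_p.
$$
Hence $g$ is an extremizer of norm one, and the convergence of $\tilde g_n$ to $g$ is strong. \qed

\end{document}
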